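\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Maximum symmetry of surfaces in $S^3$ via reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Wang, Zhang and Zimmermann determined, in the orientable category, the maximum order $OE_g$ of a finite group acting on a pair $(S^3,\Sigma_g)$, $g>1$. They also found all orders above $4(g-1)$, and decided which occur for knotted and for unknotted embeddings. We give a short proof of these results which uses neither the list of spherical 3-orbifolds nor a computer.
\end{abstract}

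\tableofcontents

\section{Introduction}

A surface in the 3-sphere inherits only some of its symmetries from the ambient space, and one would like to know how many it can inherit. Let $\Sigma_g$ be the closed orientable surface of genus $g>1$. A faithful action of a finite group $G$ on $\Sigma_g$ is \emph{extendable} if it extends over $S^3$ for some embedding $\Sigma_g\subset S^3$. All actions are smooth and preserve the orientations of both $\Sigma_g$ and $S^3$. An embedding is \emph{unknotted} if both sides are handlebodies, and \emph{knotted} otherwise.

Hurwitz \cite{Hu} bounded the order of a group acting on $\Sigma_g$ by $84(g-1)$, and Zimmermann \cite{Zi} obtained the bound $12(g-1)$ for actions extending over a handlebody. For $S^3$ the exact answer is known. Write $OE_g$, $OE^u_g$ and $OE^k_g$ for the largest order of an extendable action, taken over all, all unknotted and all knotted embeddings respectively. The following four theorems are due to Wang, Wang, Zhang and Zimmermann \cite{WWZZ}.

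\begin{theorem}\label{OE}
The values of $OE_g$ are as follows.
\begin{center}
\begin{tabular}{|c|c|}
\hline $OE_g$ & $g$\\\hline
$12(g-1)$ & $2,3,4,5,6,9,11,17,25,97,121,241,601$\\
$8(g-1)$ & $7,49,73$\\
$20(g-1)/3$ & $16,19,361$\\
$6(g-1)$ & $21,481$\\
$192$ & $41$\\
$7200$ & $1681$\\
$4(\sqrt g+1)^2$ & $g=k^2$, $k\ne3,5,7,11,19,41$\\
$4(g+1)$ & all other $g$\\\hline
\end{tabular}
\end{center}
\end{theorem}

\begin{theorem}\label{OEU}
$OE^u_g=4(g+1)$ for $g=21,481$, and $OE^u_g=OE_g$ for all other $g$.
\end{theorem}

\begin{theorem}\label{OEK}
$OE^k_g$ equals $12(g-1)$ for $g=9,11,121,241$; $2400$ for $g=361$; $6(g-1)$ for $g=2,3,4,5,21,25,97,481$; and $4(g-1)$ for all other $g$.
\end{theorem}

All three come from one classification. Its rows correspond to the orders of the cone points of $\Sigma_g/G$, and the types I and II are defined in Section \ref{orb}.

\begin{theorem}\label{main}
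The extendable actions with $|G|>4(g-1)$ realize exactly the entries below. An entry with subscript $uk$ occurs for both unknotted and knotted embeddings, one with subscript $k$ only for knotted ones, and one without subscript only for unknotted ones.
\begin{center}\small
\begin{tabular}{|c|c|c|}
\hline cone points & $|G|$ & $g$\\\hline
$(2,2,2,3)$ & $12(g-1)$ & $2,3,4,5,6,9_{uk},11_{uk},17,25,97,121_{uk},241_{uk},601$\\
$(2,2,2,4)$ & $8(g-1)$ & $3,7,9,49,73$\\
$(2,2,2,5)$ & $20(g-1)/3$ & $4,16,19,361_{uk}$\\
$(2,2,3,3)$ I & $6(g-1)$ & $2,3,4,5,9_{uk},11,17,25,97,121_{uk},241_{uk}$\\
$(2,2,3,3)$ II & $6(g-1)$ & $\{2,3,4,5,9,11,25,97,121,241\}_{uk},21_k,481_k$\\
$(2,2,3,4)$ & $24(g-1)/5$ & $6,11,41,121$\\
$(2,2,3,5)$ & $30(g-1)/7$ & $8,29,841,1681$\\
$(2,2,2,n)$, $n\ge6$ & $4n(g-1)/(n-2)$ & $n-1,(n-1)^2$\\\hline
\end{tabular}
\end{center}
\end{theorem}

The proof in \cite{WWZZ} reduces the problem to finding certain arcs in spherical 3-orbifolds. It then goes through Dunbar's list of these orbifolds \cite{Du1,Du2}, solves equations for the parameters of Montesinos graphs, inspects about forty surviving diagrams, and settles the knotted arcs by coset enumeration in GAP. The later papers \cite{WWZZ2,BWW} quote this classification, and I know of no other proof.

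We keep the reduction to arcs, which is reproved in Section \ref{orb}, and replace everything after it. The two projections $SO(4)\to SO(3)$ give a dichotomy (Section \ref{strategy}). Outside the type $(2,2,3,3)$, either $G$ is one of twelve groups, or it has a subgroup of index two generated by two complex reflections (Section \ref{groups}). The arcs are then read off from a Coxeter tetrahedron, from a torus link or, in one case, from the 600-cell (Section \ref{edges}). A single lemma detects all knotted edges. The type $(2,2,3,3)$ follows by passing to subgroups of index two and by a short count of orders (Section \ref{last}).

Several ingredients have earlier sources. The reduction belongs to \cite{WWZZ} and rests on the theory of handlebody orbifolds \cite{MMZ}. The two projections are Goursat's classical method, see \cite{CS}; in \cite{WWZZ} they are used to exclude arcs in three orbifolds by an argument which Lemma \ref{orders} extends. Our computation of invariants is Klein's \cite{Kl}; for the complex reflection groups involved and their discriminants see \cite{Co2,Ba}. Most of the unknotted examples have been realized as minimal surfaces \cite{La,KPS,BWW}, those of \cite{BWW} by means of the Hopf fibration. The unknotted graph of genus 241 below is the ``polytope 240'' of \cite{SM}.

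\section{Orbifolds and invariant surfaces}\label{orb}

We use two deep theorems, both also needed in \cite{WWZZ}.
\begin{itemize}
\item[(A)] A smooth action of a finite group on $S^3$ is conjugate to an orthogonal action, and its restriction to an invariant smooth ball is conjugate to an orthogonal action on the unit ball \cite[Theorem E and Section 2.4]{DL}.
\item[(B)] If a finite group acts, preserving orientation, on a compact orientable 3-manifold with compressible boundary, then there is a compressing disk whose translates are pairwise equal or disjoint \cite{MY}.
\end{itemize}
We also use the list of finite Coxeter groups with their orders, and the basic geometry of the regular polytopes \cite{Co1}.

By (A) we take $G\subset SO(4)$. The finite subgroups of $SO(3)$ are $\Z_n$, $D_n$ (of order $2n$), $T\cong A_4$, $O\cong S_4$ and $J\cong A_5$. A \emph{vertex} is a point of $S^3$ with noncyclic stabilizer. The vertices cut the rotation axes into \emph{edges}, and the \emph{label} of an edge is the order of its stabilizer. We use the same words in $S^3/G$. There three edges meet at each vertex, with labels $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$ according as the stabilizer is $D_n$, $T$, $O$ or $J$.

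Let $e\subset S^3$ be an arc which embeds in $S^3/G$ and is of one of two kinds:
\begin{itemize}
\item[I.] an edge joining two vertices;
\item[II.] a \emph{dashed arc}, whose interior points have trivial stabilizer and whose ends have stabilizers $\Z_2$ and $\Z_3$.
\end{itemize}
Let $A,B$ be the stabilizers of the ends and $C$ that of the interior. The graph $X=Ge$ is connected if and only if $G=\langle A,B\rangle$. Let $N(X)$ be an invariant regular neighborhood. Then $\partial N(X)/G$ is a sphere with four cone points, whose orders form the \emph{singular type} of $e$. For an edge they are the labels of the four adjacent half-edges; for a dashed arc they are $(2,2,3,3)$.

\begin{definition}
The arc $e$ is \emph{allowable} if $G=\langle A,B\rangle$ and its singular type is $(2,2,m,n)$, where $(m,n)$ is $(2,n)$ with $n\geq3$, $(3,3)$, $(3,4)$ or $(3,5)$. It is \emph{knotted} or \emph{unknotted} according as $\partial N(X)$ is. An allowable edge with $m<n$ is called \emph{principal}.
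\end{definition}

If $e$ is allowable, then $G$ acts faithfully on the connected surface $\partial N(X)$, whose genus is given by
\begin{equation}\label{RH}
2g-2=|G|\,(1-1/m-1/n).
\end{equation}
So $|G|>4(g-1)$. We say that the handlebody $N(X)$ has type I or II according to the kind of $e$; it has type I exactly when it contains a vertex.

\begin{lemma}\label{disk}
Let $F\subset S^3$ be a closed connected surface of positive genus. Suppose that $G$ preserves each side of $F$ and that $F/G$ is a sphere. Then $F$ is compressible in some side. Every such side contains a compressing disk $D$ with equal or disjoint translates and cyclic stabilizer, such that $\partial D$ projects to a simple closed curve with at least two cone points on either side.
\end{lemma}

\begin{proof}
If $\pi_1F$ injected into both sides, it would inject into $\pi_1S^3$. So $F$ compresses. Take $D$ from (B). If its stabilizer exchanges its two sides, replace it by a nearby parallel disk. The stabilizer now rotates $D$, so $\partial D$ covers a simple closed curve missing the cone points. If this curve bounded a disk with at most one cone point, $\partial D$ would bound a disk in $F$.
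\end{proof}

\begin{proposition}\label{reduce}
Let $G$ act on $(S^3,\Sigma_g)$ with $|G|>4(g-1)$. Then $\Sigma_g$ is compressible in some side, and every such side $M$ is $N(Ge)$ for an allowable arc $e$.
\end{proposition}

\begin{proof}
The orbifold Euler characteristic of $\Sigma_g/G$ lies in $(-1/2,0)$, so $\Sigma_g/G$ is a sphere with at most four cone points. By Lemma \ref{disk} there are exactly four, and the same inequality forces their orders to be as in the definition above.

Cut $M$ along the translates of the disk $D$ of Lemma \ref{disk}, and let $\ell$ be the order of its stabilizer. The boundary of the result has as quotient two spheres, with cone orders $(p,q,\ell)$ and $(p',q',\ell)$. By Lemma \ref{disk} again, applied to the stabilizers of its components, this boundary consists of 2-spheres. The complement of the cut manifold is connected, so the pieces are balls. Thus $M$ consists of two orbits of balls joined by one orbit of 1-handles.

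By (A) the stabilizer of each ball acts orthogonally. Extend the core of a handle radially to the centers of the adjacent balls. This gives an arc $e$ with $M=N(Ge)$. If $\ell>1$, it is an edge. If $\ell=1$, then $p=q$ and $p'=q'$, so the type is $(2,2,3,3)$ and $e$ is a dashed arc.
\end{proof}

It remains to find the allowable arcs. Two lemmas will decide when they are knotted.

\begin{lemma}\label{adjacent}
Suppose that two distinct principal edges $a,b$ of $S^3/G$ have a common vertex and are both unknotted. Then $S^3/G$ is a 3-sphere whose singular graph is the standard 1-skeleton of a tetrahedron. In particular $G$ is isomorphic to the rotation subgroup of the Coxeter group with the same six labels.
\end{lemma}

\begin{proof}
By Proposition \ref{reduce}, $S^3/G=V_a\cup V_{a'}$ is the union of regular neighborhoods of $a$ and of another edge $a'$. Each is a ball whose singular set is an unknotted letter H. So the underlying space is $S^3$, there are four vertices, and each edge adjacent to $a$ ends on $a'$. Likewise $S^3/G=V_b\cup V_{b'}$. In particular no other edge has the same ends as $b$, so the singular graph is the complete graph on four vertices.

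Let $K$ be the cycle left after deleting $a$ and $a'$. It passes through $b$ and $b'$, and meets each of $V_b,V_{b'}$ in one unknotted arc. Hence $K$ is a trivial knot. On the other hand it meets each of $V_a,V_{a'}$ in a trivial two-string tangle, whose strings are separated by the disk dual to $a$ or $a'$. The double cover branched over $K$ is $S^3$, and it is the union of two solid tori whose meridians are lifts of the boundaries of these disks. So the meridians can be made to meet once, and the two boundary curves twice. Such a pair of curves on a sphere with four marked points is unique up to homeomorphism, and it determines the two balls with their singular sets. It is the pair given by opposite edges of a tetrahedron.
\end{proof}

\begin{lemma}\label{tie}
Let $e$ be an arc which embeds in $S^3/G$ and whose interior points have trivial stabilizer. Suppose that $X=Ge$ is a connected graph of genus greater than one. After a nontrivial local knot is tied in $e$, the surface $\partial N(X)$ is knotted.
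\end{lemma}

\begin{proof}
As $G$ is transitive on the edges of $X$, each of them lies on a cycle. So its meridian has infinite order in the homology of the exterior of $X$. Tying a knot in one edge glues a knot exterior to this exterior along a meridional annulus. By van Kampen's theorem the knot group injects into the result. Hence, after the last knot is tied, the group of the exterior contains $\Z^2$ and is not free.
\end{proof}

\section{Strategy: the two projections of $SO(4)$}\label{strategy}

Regard $S^3$ as the unit quaternions, and write $[l,r]$ for the map $z\mapsto lz\bar r$. The rotations defined by $l$ and $r$ give a homomorphism
$$SO(4)\to SO(3)\times SO(3),\qquad h\mapsto(h_L,h_R),$$
with kernel $\{\pm1\}$. Let $\hat G$ be the image of $G$, and let $L,R$ be its two projections. The isometry $z\mapsto\bar z$ exchanges $L$ and $R$. We need three facts.
\begin{itemize}
\item[(i)] $[l,r]$ fixes $z$ if and only if $l=zr\bar z$. So it has a fixed point if and only if $l,r$ have the same real part, and every point stabilizer embeds in both $L$ and $R$.
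\item[(ii)] If $\hat G$ contains $(\rho,1)$ or $(1,\rho)$ for a half-turn $\rho$, then $-1\in G$, because a lift of this element has square $-1$.
\item[(iii)] (Goursat's lemma.) There are normal subgroups $L_0\subset L$, $R_0\subset R$ and an isomorphism $\phi:L/L_0\to R/R_0$ with $\hat G=\{(\lambda,\rho):\phi(\lambda L_0)=\rho R_0\}$.
\end{itemize}

\begin{lemma}\label{dichotomy}
Let $G$ have a principal edge of type $(2,2,m,n)$. Then either $L,R\in\{O,J\}$, or one of $L,R$ is dihedral, $|C|=2$ and $\{A,B\}=\{D_m,D_n\}$.
\end{lemma}

\begin{proof}
The noncyclic groups $A,B$ embed in $L$ and in $R$. If $L$ or $R$ were $T$, then $A,B\in\{D_2,T\}$, and the type would be $(2,2,2,2)$, $(2,2,3,3)$ or $(3,3,3,3)$. If $L$ or $R$ is dihedral, so are $A$ and $B$. Then $|C|=2$, since a larger label would give the type $(2,2,2,2)$.
\end{proof}

We list the groups in the two cases, then their principal edges, and treat the type $(2,2,3,3)$ last.

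\section{List of groups}\label{groups}

\subsection{The polyhedral case}

Let $[p,q,r]$ be the group generated by reflections $s_0,\dots,s_3$ in the faces of a spherical tetrahedron, where $s_0s_1,s_1s_2,s_2s_3$ have orders $p,q,r$ and the other pairs commute. Let $[p,q,r]^+$ be its rotation subgroup. For $k=3,4$ the tetrahedron of $[3,k,3]$ has a half-turn $\iota$ with $\iota s_i\iota=s_{3-i}$; put $[[3,k,3]]^+=\langle[3,k,3]^+,\iota\rangle$. Finally, let $\pm[J\times O]$ be the preimage of $J\times O$ in $SO(4)$.

\begin{proposition}\label{twelve}
If $L,R\in\{O,J\}$, then $G$ is conjugate in $O(4)$ to one of the following twelve groups:
\begin{itemize}
\item $O$ or $J$, fixing a point of $S^3$;
\item $[3,3,2]^+$, $[3,4,2]^+$, $[3,5,2]^+$, $[3,3,3]^+$, $[3,3,4]^+$, $[3,4,3]^+$, $[3,3,5]^+$, of orders $24$, $48$, $120$, $60$, $192$, $576$, $7200$;
\item $[[3,3,3]]^+$, $[[3,4,3]]^+$, $\pm[J\times O]$, of orders $120$, $1152$, $2880$.
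\end{itemize}
\end{proposition}

\begin{proof}
We count. The normal subgroups of $O$ are $1,D_2,T,O$, and the four quotients have only inner automorphisms. The group $J$ is simple and has two classes of automorphisms modulo inner ones. By (iii) there are at most eight possibilities for $\hat G$: four with $L=R=O$, three with $L=R=J$, and $J\times O$.

Each gives one group $G$ containing $-1$. If $-1\notin G$, then $L_0=1$ by (ii), so $\hat G$ is the graph of an automorphism of $O$ or of $J$. There are three such graphs. In these cases $G$ is a complement to $\{\pm1\}$ in the preimage of $\hat G$, and the number of complements is at most $|\mathrm{Hom}(\hat G,\Z_2)|$, that is $2$, $1$ and $1$. So there are at most twelve classes.

Each listed group other than $\pm[J\times O]$ has among its vertex stabilizers $O$, or $J$, or both $T$ and $D_3$. By (i) it satisfies the hypothesis. Listed groups of equal order are distinguished by whether they have a vertex stabilizer $O$ or $J$. So all twelve classes are accounted for.
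\end{proof}

\subsection{The dihedral case}

Suppose that $R$ is dihedral, $A=D_m$, $B=D_n$, and $C=\langle c\rangle$ has order two. Let $y\in B$ have order $n\ge3$. Then $y_R$ is a rotation about the main axis of $R$, which we take to be the $i$-axis, and $c_R$ reverses this axis. The elements of $A$ whose image in $R$ fixes the axis form a cyclic group $\langle x\rangle$ of order $m$. Thus $G=\langle x,y,c\rangle$, and $c$ inverts $x$ and $y$.

Make the quaternions into $\C^2$ by right multiplication. Then $x,y$ are unitary and $c$ is antiunitary. Having fixed vectors, $x$ and $y$ are complex reflections. Their mirrors are points $P_1,P_2$ of $\C P^1=S^2$, about which they act as rotations of orders $m$ and $n$. Put $G_0=\langle x,y\rangle$, so that $G=G_0\rtimes\langle c\rangle$, and let $\Lambda$ be the image of $G_0$ in the rotation group of $S^2$.

We have $P_1\ne P_2$, since otherwise $y\in A=D_m$. If the mirrors are orthogonal, then $x,y$ are diagonal and $c$ is complex conjugation in a suitable basis. So $G=[m,2,n]^+$, of order $2mn$.

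Otherwise $\Lambda$ is noncyclic, and the stabilizers of $P_1,P_2$ in $\Lambda$ have orders exactly $m,n$. Indeed, if $\Lambda$ is dihedral, then $m=2$ and $\Lambda=D_n$. If $\Lambda$ is polyhedral, the only danger is that $\Lambda=O$ and $x$ acts as the square of a quarter-turn; but then $O/D_2\cong D_3$ would be generated by $y$. Let $q$ be the stabilizer order on the third exceptional orbit of $\Lambda$. We write $G=S(m,n;q)$. The possible triples are
$$(2,n;2),\ (2,3;3),\ (2,3;4),\ (2,3;5),\ (2,4;3),\ (2,5;3),\ (3,4;2),\ (3,5;2).$$
All of them occur. Take for $P_1,P_2$ the first two corners of a spherical triangle with angles $\pi/m,\pi/n,\pi/q$, and let $c$ fix two vectors on these mirrors with real inner product. The group $G_0$ is finite because $\Lambda$ and $\det G_0$ are.

\begin{proposition}\label{torus}
The group $G=S(m,n;q)$ has order $2|\Lambda|^2/q$. The quotient $S^3/G_0$ is the sphere $|u|^2+|v|^2=2$ in $\C^2$, with singular set the two circles
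$$\{u=-v^q,\ |v|=1\}\quad\text{and}\quad\{u=v^q,\ |v|=1\},$$
labeled $m$ and $n$. On it $c$ acts by $(u,v)\mapsto(\bar u,\bar v)$. Two reflections of orders $m,n$ in $G_0$, with mirrors in $\Lambda P_1$ and $\Lambda P_2$, generate $G_0$ if and only if their images generate $\Lambda$.
\end{proposition}

\begin{proof}
Put $d=|\Lambda|$. Let $F_1,F_2,F_3$ be binary forms with simple zeros on the three exceptional orbits; their degrees are $d/m,d/n,d/q$. If a form has $\Lambda$-invariant divisor and vanishes to order $j$ at $P_1$, then $x$ multiplies it by $(\det x)^j$, as one sees by diagonalizing $x$. The same holds for $y$. So a form is $G_0$-invariant if and only if its divisor is $\Lambda$-invariant and its orders at $P_1,P_2$ are divisible by $m,n$.

The function $F_1^m/F_2^n$ is $\Lambda$-invariant of degree $d$, so it is the quotient map of $S^2$ by $\Lambda$. Hence every free orbit is the divisor of a linear combination of $F_1^m$ and $F_2^n$, and $F_3^q$ is also such a combination. The involution $c$ preserves the three exceptional orbits, so we may scale $v=F_3$ to satisfy $v\circ c=\bar v$. Then scale $F_1,F_2$ so that $F_1^m-F_2^n=2v^q$, and define $u$ by
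$$F_1^m=u+v^q,\qquad F_2^n=u-v^q.$$
Since $F_1^m$ and $F_2^n$ are linearly independent, $u\circ c=\bar u$ as well.

By the first paragraph the ring of invariants is $\C[u,v]$. So $(u,v)$ identifies $\C^2/G_0$ with $\C^2$, and $|G_0|=\deg u\cdot\deg v=d^2/q$. The image of each ray from the origin meets $|u|^2+|v|^2=2$ once, which identifies $S^3/G_0$ with this sphere.

A nontrivial element of $G_0$ with a fixed vector is a reflection whose mirror lies in an exceptional orbit. It cannot be the third orbit, since $F_3$ is invariant. This gives the singular set. Finally, the description of the invariants depends only on $\Lambda$ and the two orbits, which proves the last assertion.
\end{proof}

\section{List of principal edges}\label{edges}

\begin{theorem}\label{list}
The groups with a principal edge are those below. The last column gives the pairs $(m,n)$ which occur, each followed by the genus. The subscript $uk$ means that both unknotted and knotted edges occur. In all other cases the edges are unknotted.
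\begin{center}
\begin{tabular}{|c|c|l|}
\hline $G$ & $|G|$ & $(m,n)$: $g$\\\hline
$[2,2,n]^+$ & $4n$ & $(2,n)$: $n-1$\\
$[3,2,4]^+$ & $24$ & $(3,4)$: $6$\\
$[3,2,5]^+$ & $30$ & $(3,5)$: $8$\\
$[3,3,2]^+$ & $24$ & $(2,3)$: $3$\\
$[3,4,2]^+$ & $48$ & $(2,3)$: $5$;\quad $(2,4)$: $7$;\quad $(3,4)$: $11$\\
$[3,5,2]^+$ & $120$ & $(2,3)$: $11$;\quad $(2,5)$: $19$;\quad $(3,5)$: $29$\\
$[3,3,3]^+$ & $60$ & $(2,3)$: $6$\\
$[3,3,4]^+$ & $192$ & $(2,3)$: $17$;\quad $(3,4)$: $41$\\
$[3,4,3]^+$ & $576$ & $(2,4)$: $73$\\
$[3,3,5]^+$ & $7200$ & $(2,3)$: $601$;\quad $(3,5)$: $1681$\\\hline
$[[3,3,3]]^+$ & $120$ & $(2,3)$: $11_{uk}$\\
$[[3,4,3]]^+$ & $1152$ & $(2,3)$: $97$\\\hline
$S(2,n;2)$ & $4n^2$ & $(2,n)$: $(n-1)^2$\\
$S(2,3;q)$, $q=3,4,5$ & $96,288,1440$ & $(2,3)$: $9_{uk},\ 25,\ 121_{uk}$\\
$S(2,4;3)$ & $384$ & $(2,4)$: $49$\\
$S(2,5;3)$ & $2400$ & $(2,5)$: $361_{uk}$\\
$S(3,4;2)$ & $576$ & $(3,4)$: $121$\\
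$S(3,5;2)$ & $3600$ & $(3,5)$: $841$\\\hline
$\pm[J\times O]$ & $2880$ & $(2,3)$: $241_{uk}$\\\hline
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
By Lemma \ref{dichotomy} we need only examine the groups of Section \ref{groups}. The genera come from (\ref{RH}). If $G$ fixes a point, every edge has a type of the form $(p,p,q,q)$, so none is principal. Four cases remain.

\medskip\noindent\textbf{Case 1: $G=[p,q,r]^+$.} The quotient is the double of the tetrahedron. For any edge, the stabilizers of its ends generate $G$, and the complement of its neighborhood is a neighborhood of the opposite edge. So all allowable edges are unknotted. The three pairs of opposite edges have labels $\{p,r\}$, $\{q,2\}$, $\{2,2\}$, and their types are respectively
$$(2,2,2,q),\qquad(2,2,p,r),\qquad(2,p,q,r).$$
This gives the first block of the table.

\medskip\noindent\textbf{Case 2: $G=[[3,k,3]]^+$.} On the doubled tetrahedron $\iota$ acts as a half-turn. Its axis passes through the midpoints of the edges with stabilizers $\langle s_1s_2\rangle$ and $\langle s_0s_3\rangle$. So $S^3/G$ has six edges.

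Two of them come from the other four edges of the tetrahedron. The stabilizers of their ends lie in $[3,k,3]^+$, so they are not allowable.

Two more, $a$ and $a'$, are halves of the bisected edges. They have labels $k$ and $2$ and type $(2,2,2,3)$. They give the same graphs in $S^3$ as in Case 1, so they are allowable and unknotted.

The last two, $b$ and $b'$, are the halves of the axis, and are mirror images of each other. They have type $(2,2,2,k)$. The stabilizers of the ends of $b$ generate $\langle s_1s_2,s_0s_3\rangle\rtimes\langle\iota\rangle$. For $k=4$, map $[3,4,3]$ to $S_3\times S_3$ by sending $s_0,s_1,s_2,s_3$ to $(\sigma,1),(\tau,1),(1,\tau),(1,\sigma)$, where $\sigma\neq\tau$ are transpositions. Then $s_1s_2$ and $s_0s_3$ land in the diagonal and $s_0s_1$ does not, so $b$ is not allowable. For $k=3$, the permutations $s_1s_2=(234)$ and $s_0s_3=(12)(45)$ generate $[3,3,3]^+=A_5$, so $b$ is allowable. It is adjacent to $a$, and the singular graph has the double edge $b\cup b'$. By Lemma \ref{adjacent}, $b$ is knotted.

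\medskip\noindent\textbf{Case 3: $G=S(m,n;q)$.} We use Proposition \ref{torus}. The singular graph of $S^3/G$ is the image of the link together with the real circle $u^2+v^2=2$. Its vertices are the points $(\pm1,\pm1)$. The two edges coming from the link have type $(2,2,2,2)$. The real circle consists of four edges with label $2$:
$$a=\{v\ge1\},\quad a'=\{v\le-1\},\quad b=\{u\ge1\},\quad b'=\{u\le-1\}.$$
A lift of one of them to $S^3$ is fixed by an antiunitary involution, so it projects to an arc of a great circle in $S^2$. By Proposition \ref{torus}, an edge of type $(2,2,m,n)$ is allowable if and only if the rotations of orders $m,n$ about the ends of this arc generate $\Lambda$. To locate the arc, note that $u/v^q$ is the quotient map $S^2\to S^2/\Lambda$. Its branch values $-1,1,\infty$ have orders $m,n,q$, and the preimage of the real line is the tessellation by triangles with angles $\pi/m,\pi/n,\pi/q$.

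The edges $a,a'$ have type $(2,2,m,n)$ and project to sides of triangles, so they are allowable. The function $\mathrm{Re}\,v$ is invariant under $c$. Its only critical points on the sphere are $(0,\pm\sqrt2)$, and its only critical points on the link are $(\pm1,\pm1)$. An invariant gradient-like flow tangent to the link therefore shows that the hemispheres $\mathrm{Re}\,v\ge0$ and $\mathrm{Re}\,v\le0$ project to regular neighborhoods of $a$ and $a'$. So these edges are unknotted.

If $q$ is even, $b$ and $b'$ have types $(2,2,n,n)$ and $(2,2,m,m)$ and are not principal. If $q$ is odd, they have type $(2,2,m,n)$. Each projects to a geodesic made of two sides of triangles, meeting at a corner of order $q$. There are four triples to consider.
\begin{itemize}
\item $(2,3;3)$. Any two elements of orders $2$ and $3$ generate $T$.
\item $(2,4;3)$. The geodesic runs from the direction $(1,1,0)$ through $(1,1,1)$ to $(0,0,1)$. The two axes are perpendicular, and the rotations generate only $D_4$.
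\item $(2,5;3)$. The length is about $20.9^\circ+37.4^\circ$. The axes are not perpendicular, so the rotations generate $J$ and not $D_5$.
\item $(2,3;5)$. The length is about $31.7^\circ+37.4^\circ$. In $D_3$ and $T$ the angle between such axes is $90^\circ$ or about $54.7^\circ$, so the rotations generate $J$.
\end{itemize}
Thus $b,b'$ are principal exactly for $(2,3;3)$, $(2,5;3)$ and $(2,3;5)$. They are adjacent to $a$. If one of them were unknotted, Lemma \ref{adjacent} would give $G\cong[m,2,n]^+$, which has the wrong order.

\medskip\noindent\textbf{Case 4: $G=\pm[J\times O]$.} By (i) there is no label $4$ or $5$, so a principal edge has type $(2,2,2,3)$. We must find an unknotted one and a knotted one. Arrange that $J\cap O=T$, and denote the binary groups by $T^*,O^*,J^*$.

Let $w$ be a unit vector on a 3-fold axis of $T$, and put $z_t=e^{tw}$, which acts on $\mathbb R^3$ as the rotation by $2t$ about $w$. The stabilizer of $z_t$ is $J\cap z_tOz_t^{-1}$, which is $\Z_3$, $D_3$ or $T$. Among the subgroups containing this $\Z_3$, the group $O$ has one $D_3$ and one $T$, while $J$ has one $D_3$ and two copies of $T$. Hence the stabilizer is $D_3$ for $t$ in one coset of $\frac\pi6\Z$, and it is $T$ for $t$ in two cosets of $\frac\pi3\Z$, one of which contains $0$. The half-turns at the $D_3$-vertices reflect the circle, so the two kinds of vertices alternate.

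The two edges of this circle at $z_0=1$ therefore have end stabilizers $T$ and $D_3$ and type $(2,2,2,3)$. They are distinct in $S^3/G$, because $w$ and $-w$ are not in the same $T$-orbit. For each of them the projections of $\langle A,B\rangle$ contain $T$ properly, so they are $J$ and $O$. By (iii) and (ii), $\langle A,B\rangle=G$. Both edges are principal.

Now consider the 600-cell with vertex set $J^*$. Its rotation group is $W=\{[l,r]:l,r\in J^*\}$. The points whose stabilizer in $W$ contains a copy of $T$ are its vertices and the centers of its tetrahedral cells. The group
$$G'=G\cap W=\{[l,r]:l\in J^*,\ r\in T^*\}$$
has order $1440$ and contains the stabilizers of all $T$-vertices of $G$. Our circle meets $J^*$ where $t\in\frac\pi3\Z$. Between two consecutive such points it runs along the altitudes of two cells with a common face. So one of the two $T$-vertices next to $1$ on the circle is the center $p$ of a cell $\Delta$ with vertex $1$.

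Let $e_1$ be the edge from $1$ towards $p$, and $e_2$ the edge in the opposite direction. The segment $[1,p]$ is the union of $e_1$ and its image under a half-turn in $G\setminus G'$. Hence $X=Ge_1=G'[1,p]$. So $X$ is obtained by joining the center to the four vertices in each of the $1440/12=120$ cells of $G'\Delta$.

The group $G'$ is transitive on the vertices of the 600-cell, and the stabilizer $T$ of a vertex is transitive on its twelve edges. So each of the $720$ edges lies in $120\cdot6/720=1$ of these cells. Their union $Y$ thus contains the whole 1-skeleton, and the cells meet only in vertices. Consequently $Y$ collapses to $X$, and the exterior of $Y$ is a regular neighborhood of a subgraph of the dual 1-skeleton. This shows that $e_1$ is unknotted.

The finite Coxeter groups of rank four with a vertex group $[3,3]$ have orders $48,120,192,384,14400$, and none has order $5760$. By Lemma \ref{adjacent}, $e_2$ is knotted.

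For later use, let $e_1'$ be the edge given by Proposition \ref{reduce} on the other side of $e_1$. Then $S^3/G$ has four vertices. The edge $e_1'$ ends at the $D_3$-vertex of $e_2$, where $e_2$ is the only edge with label $3$. So $e_1'$ is an unknotted principal edge with label $2$.
\end{proof}

\section{The singular type $(2,2,3,3)$}\label{last}

\begin{lemma}\label{extend}
Let $e$ be an allowable edge of type $(2,2,3,3)$ for $G$. Then $G$ has index two in a group $G^*$ with a principal edge $e^*\subset e$ of type $(2,2,2,3)$ such that $G^*e^*=Ge$.

Conversely, let $e^*$ be a principal edge of type $(2,2,2,3)$ for $G^*$, with stabilizer $C^*$, and let $G\subset G^*$ have index two. Then $G$ acts on $\partial N(G^*e^*)$ with singular type $(2,2,3,3)$. The handlebody $N(G^*e^*)$ has type I if $C^*\cap G\ne1$, and type II otherwise.
\end{lemma}

\begin{proof}
The labels adjacent to $e$ are either $2,2$ at one end and $3,3$ at the other, or $2,3$ at both ends. In the first case the end stabilizers are $D_2$ and $T$. The quarter-turn $\iota$ about $e$ normalizes both, enlarging them to $D_4$ and $O$. Put $e^*=e$.

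In the second case, a half-turn reversing $e$ carries $A$ to a group which differs from $B$ by a rotation about $e$. Composing with this rotation gives a half-turn $\iota$ which reverses $e$ and exchanges $A$ and $B$. Let $e^*$ be one half of $e$.

In both cases $\iota$ normalizes $G=\langle A,B\rangle$ and $\iota^2\in G$. Also $\iota\notin G$, since it fixes an interior point of $e$ and is not in $C$. Put $G^*=\langle G,\iota\rangle$. As $e$ embeds in $S^3/G$, the arc $e^*$ embeds in $S^3/G^*$, and it is an edge of type $(2,2,2,3)$.

For the converse, $|G|=6(g-1)$ and all cone orders are at most $3$, so the type is $(2,2,3,3)$. If $C^*\cap G=1$, then $|C^*|=2$, and the end stabilizers $D_2,D_3$ meet $G$ in $\Z_2,\Z_3$. So $e^*$ is a dashed arc for $G$. Otherwise the whole graph $G^*e^*$ is singular for $G$, which excludes type II.
\end{proof}

\begin{lemma}\label{orders}
If $G$ has an allowable dashed arc, then
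$$|G|\in\{6,12,18,24,48,60,120,144,576,720,1440,2880\}.$$
The orders $120$ and $2880$ occur, but only with knotted arcs.
\end{lemma}

\begin{proof}
The group $G$ is generated by rotations $x,y$ of orders $2,3$. If $x_L,y_L$ commute, then $L=\Z_6$, with the relations $x^2=y^3=[x,y]=1$. Otherwise $L$ is $D_3$ or polyhedral, and $x_Ly_L$ has order $k\in\{2,3,4,5\}$. The group $\langle x,y\mid x^2,y^3,(xy)^k\rangle$ is $D_3$, $T$, $O$ or $J$, and no proper quotient of it has elements of all the orders $2,3,k$. So this is a presentation of $L$. The same applies to $R$.

It follows that $|\hat G|=|L||R|/|Q|$, where $Q$ is defined by the relations of $L$ and $R$ together. If $L\cong R$, then $|\hat G|=|L|$, so $|G|\in\{6,12,24,48,60,120\}$. In the other cases $|\hat G|$ is as follows.
\begin{center}
\begin{tabular}{|c|cccc|}
\hline $L\backslash R$ & $D_3$ & $T$ & $O$ & $J$\\\hline
$\Z_6$ & $18$ & $24$ & $72$ & $360$\\
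$D_3$ & & $72$ & $24$ & $360$\\
$T$ & & & $288$ & $720$\\
$O$ & & & & $1440$\\\hline
\end{tabular}
\end{center}
Apart from the entry $18$, the kernel of $R\to Q$ has even order, so $|G|=2|\hat G|$ by (ii). For the entry $18$, the Sylow 3-subgroup of $\hat G$ is normal, hence so is that of $G$. The quotient of $G$ by it is generated by $x$, so $|G|=18$.

If $|G|=120$ or $2880$, then $L,R\in\{O,J\}$. So $G$ is $[3,5,2]^+$, $[[3,3,3]]^+$ or $\pm[J\times O]$, and $S^3/G$ has four vertices. An unknotted dashed arc allows at most two, by Proposition \ref{reduce} applied to the other side.

For existence, take generators of orders $2,3$ of $J$ and of $O$. Pair them, using lifts with equal real parts, to get rotations $x,y$ of orders $2,3$. These generate $\pm[J\times O]$ by (iii) and (ii). Next, if $x,y$ are such generators of the group $J$ fixing a point, then $-x$ is a half-turn, and $-x,y$ generate $J\times\{\pm1\}$, of order $120$. In both groups $L=J$, whose cyclic subgroups have prime order. So generic points on the two axes have stabilizers exactly $\Z_2$ and $\Z_3$, and a generic arc joining them is an allowable dashed arc.
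\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{reduce} and Theorem \ref{list} give all rows except the two for $(2,2,3,3)$.

By Lemma \ref{extend}, every entry of type I also appears in the row $(2,2,2,3)$. The groups $[3,3,3]^+$ and $[3,3,5]^+$ are generated by elements of odd order, so they have no subgroup of index two. This excludes $g=6$ and $601$. It also shows that $[3,3,3]^+$ is the only subgroup of index two in $[[3,3,3]]^+$. It meets the stabilizers of the knotted edges $b,b'$ trivially, so type I has no knotted example with $g=11$. By Lemma \ref{orders}, type II has no genera other than those listed, and $21$ and $481$ occur exactly as stated.

We realize the remaining entries by the converse in Lemma \ref{extend}.
\begin{itemize}
\item $g=2,4,9,25,121$. Take any principal edge of $G^*=[2,2,3]^+$ or $S(2,3;q)$, and write $G^*=G_0\rtimes\langle c\rangle$ with $C^*=\langle c\rangle$. The subgroup $G_0$ gives type II. The character $\det^3:G_0\to\{\pm1\}$ extends to $G^*$ by $c\mapsto1$, and its kernel gives type I. This includes the knotted examples for $g=9,121$.
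\item $g=3,5,11$. In $G^*=[3,k,2]^+$ take $G=\langle s_0s_1,s_1s_2\rangle$. The unknotted edges with stabilizers $\langle s_1s_2\rangle$ and $\langle s_0s_3\rangle$ give types I and II.
\item $g=17,97,241$. Here $G^*$ is $[3,3,4]^+$, $[[3,4,3]]^+$ or $\pm[J\times O]$, so $R=O\cong S_4$. Let $G$ be the kernel of the sign character of $R$. Each $G^*$ has an unknotted edge of type $(2,2,2,3)$ with label at least $3$, and the last also has the knotted edge $e_2$. These give type I. For $g=97,241$ we have the unknotted edges $a'$ and $e_1'$ with label $2$. Their stabilizers lie in a group $D_3$, whose half-turns are odd in $S_4$. These give type II.
\end{itemize}
Finally, by Lemma \ref{tie} every genus of type II also occurs with a knotted embedding.
\end{proof}

\begin{proof}[Proof of Theorems \ref{OE}, \ref{OEU} and \ref{OEK}]
The groups $[2,2,g+1]^+$ and $S(2,k+1;2)$ give unknotted actions of order $4(g+1)$ for every $g$, and of order $4(k+1)^2$ for $g=k^2$. Hence $OE_g$ and $OE^u_g$ are found by taking the largest relevant entry of Theorem \ref{main}. The genera $6,11,121$ of the row $(2,2,3,4)$ already appear in the first row. The other entries of the rows $(2,2,3,4)$ and $(2,2,3,5)$ compare with the two families as follows:
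$$192>4\cdot42,\quad 30<4\cdot9,\quad 120=4\cdot30,\quad 3600=4\cdot30^2,\quad 7200>4\cdot42^2,$$
for $g=41,8,29,841,1681$ respectively. This gives Theorems \ref{OE} and \ref{OEU}. For Theorem \ref{OEK}, take the largest knotted entry when there is one. When there is none, $OE^k_g\le4(g-1)$, and Example \ref{example} gives equality.
\end{proof}

\section{An example}

\begin{example}\label{example}
This knotted action of order $4(g-1)$ is taken from \cite{WWZZ}. Let $n=g-1\ge2$ and $\zeta=e^{2\pi i/n}$. The maps sending $(z_1,z_2)\in\C^2$ to
$$(\zeta z_1,z_2),\qquad(z_1,-z_2),\qquad(\bar z_1,\bar z_2)$$
generate a group $G$ of order $4n$. The point $(1,0)$ has stabilizer $D_2$. A generic point on the axis of the half-turn $(z_1,z_2)\mapsto(\zeta\bar z_1,\bar z_2)$ has stabilizer $\Z_2$. These two stabilizers generate $G$. If $e$ is a generic arc joining the two points, then $Ge$ is a connected graph of Euler characteristic $4n(\frac14+\frac12-1)=-n$, hence of genus $g$. After a local knot is tied in $e$, the surface $\partial N(Ge)$ is knotted by Lemma \ref{tie}.
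\end{example}

\end{document}
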